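\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RE}{\mathbb R}
\newcommand{\TT}{\mathcal T}
\newcommand{\GG}{\mathcal G}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title[Scattering for the quintic NLS equation]{\bf Sharp scattering threshold for the quintic NLS equation on the tadpole graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time dynamics of the focusing quintic NLS equation on the tadpole graph with the Neumann--Kirchhoff conditions. Noja and Pelinovsky conjectured that solutions decay to zero if their mass does not exceed the half-soliton mass $\mu_{\RE^+}$. We prove that a finite-energy solution of such mass has finite Strichartz norm $L^4_tL^\infty_x$ if and only if it is symmetric on the circle, in which case it scatters and decays to zero. The threshold is sharp and, in contrast with the half-line, the endpoint is included. For every mass below the soliton mass $\mu_{\RE}$, a symmetric solution either scatters or keeps a mass of at least $\mu_{\RE^+}$ at distance $o(t)$ from the vertex. We also prove a blow-up criterion on finite metric graphs, which settles the blow-up part of the conjecture for masses above $\mu_{\RE}$. The proofs rely on a virial inequality with a favorable vertex term, a sharp weighted Gagliardo--Nirenberg inequality, and Dodson's scattering theorem on the line.
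\end{abstract}

\section{Introduction}

Nonlinear dispersive equations on metric graphs describe waves in thin branched structures. Their standing waves are by now well understood in many geometries \cite{KNP}. Much less is known about general solutions, because vertices destroy the symmetries on which the Euclidean theory is built and cycles can trap waves.

We consider the mass-critical nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\partial_t\Psi+\Delta\Psi+3|\Psi|^4\Psi=0,\qquad \Psi(0)=\Psi_0,
\end{equation}
on a metric graph $\GG$ with finitely many edges and the Neumann--Kirchhoff conditions at the vertices. Complex conjugation gives the form of the equation used in \cite{NP}. The problem is locally well-posed in the space $H^1_{\rm C}(\GG)$ of continuous, edgewise $H^1$ functions, and a solution continues as long as its $H^1$ norm is bounded. Data in the domain of $\Delta$ yield strong solutions. The mass and the energy
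$$
Q(\Psi)=\|\Psi\|_{L^2(\GG)}^2,\qquad E(\Psi)=\|\nabla\Psi\|^2_{L^2(\GG)}-\|\Psi\|^6_{L^6(\GG)}
$$
are conserved. We refer to \cite{CFN,KNP} for these facts.

The tadpole graph $\TT$ is obtained by joining both ends of $[-\pi,\pi]$ to the origin of $[0,\infty)$. For $\Psi=(\Psi_{\rm c},\Psi_{\rm h})$, the vertex conditions read
$$
\Psi_{\rm c}(\pi)=\Psi_{\rm c}(-\pi)=\Psi_{\rm h}(0),\qquad \Psi_{\rm c}'(\pi)-\Psi_{\rm c}'(-\pi)=\Psi_{\rm h}'(0).
$$
We call $\Psi$ \emph{symmetric} if $\Psi_{\rm c}$ is even. This property is preserved by \eqref{nls}. The symmetric functions form the absolutely continuous subspace of $\Delta$, whose complement is spanned by the eigenfunctions $(\sin nx,0)$, see \cite{AAN,NP}.

The soliton ${\rm sech}^{1/2}(2x)$ has mass $\mu_{\RE}=\pi/2$ on the line and $\mu_{\RE^+}=\pi/4$ on the half-line. Let $\mathcal E_\mu$ be the infimum of $E$ on $\TT$ at mass $\mu$. Adami, Serra and Tilli \cite{AST} proved that $\mathcal E_\mu=0$ for $\mu\le\mu_{\RE^+}$, that $\mathcal E_\mu$ is negative and attained for $\mu\in(\mu_{\RE^+},\mu_\RE]$, and that $\mathcal E_\mu=-\infty$ for $\mu>\mu_\RE$. In particular, solutions with $Q(\Psi_0)<\mu_\RE$ are global and bounded in $H^1$: if $\theta^2Q(\Psi_0)=\mu_\RE$, then $E(\theta\Psi)\ge\mathcal E_{\mu_\RE}$ gives $\|\Psi\|_{L^6}^6\le\theta^{-4}\|\nabla\Psi\|_{L^2}^2+C$ with $\theta>1$.

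Noja and Pelinovsky \cite{NP} described the branch of symmetric standing waves that contains the ground states. They conjectured that the behavior of $\mathcal E_\mu$ has a dynamical counterpart: decay of solutions to zero for $\mu\le\mu_{\RE^+}$, and finite-time blow-up for $\mu>\mu_\RE$. Neither assertion can hold for all data. There are standing waves of small mass supported on the circle \cite{CFN15,NPS}, and \cite{NP} constructs standing waves of mass above $\mu_\RE$. The purpose of this paper is to prove both assertions in a form that accounts for these examples.

On the line, scattering below the mass $\mu_\RE$ is a theorem of Dodson \cite{D15}, who also classified the non-scattering solutions of mass $\mu_\RE$ in \cite{D24}. On graphs, large-data scattering is known for star graphs and mass-supercritical powers \cite{HIIS}. For the tadpole graph, the linear dispersive estimate was proved in \cite{AAN}, and Segata \cite{Seg} found the asymptotics of small symmetric solutions of the cubic equation. We know of no earlier large-data scattering theorem on a graph with a cycle.

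Our main result identifies the dispersing solutions in the conjectured range of masses.

\begin{theorem}\label{thm-main}
Let $\Psi_0\in H^1_{\rm C}(\TT)$ satisfy $Q(\Psi_0)\le\mu_{\RE^+}$.

{\rm (a)} If $\Psi_0$ is symmetric, then $\Psi\in L^6(\RE\times\TT)\cap L^4(\RE;L^\infty(\TT))$, and there exist symmetric $\Psi_\pm\in H^1_{\rm C}(\TT)$ such that
\begin{equation}\label{scat}
\|\Psi(t)-e^{it\Delta}\Psi_\pm\|_{H^1(\TT)}+\|\Psi(t)\|_{L^\infty(\TT)}\to0\quad\mbox{as }t\to\pm\infty .
\end{equation}

{\rm (b)} If $\Psi_0$ is not symmetric, then $\int_0^\infty\|\Psi(t)\|^4_{L^\infty(\TT)}dt=\infty$. If $\Psi_0$ is odd on the circle and zero on the half-line, then $\|\Psi(t)\|^2_{L^\infty(\TT)}\ge Q(\Psi_0)/2\pi$ for all $t$.
\end{theorem}

The ground states show that (a) fails for masses just above $\mu_{\RE^+}$. On the half-line, (a) fails already at the mass $\mu_{\RE^+}$ because of the half-soliton.

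The second theorem covers all masses below $\mu_\RE$. Let $\TT_R$ be the set of points within distance $R$ of the vertex, and define the \emph{trapped mass}
$$
\mu_*:=\lim_{c\downarrow0}\ \limsup_{t\to+\infty}\int_{\TT_{ct}}|\Psi(t)|^2dx .
$$

\begin{theorem}\label{thm-gap}
Let $\Psi_0\in H^1_{\rm C}(\TT)$ be symmetric with $Q(\Psi_0)<\mu_\RE$. Then $\mu_*$ is unchanged if $\limsup$ is replaced by $\liminf$. Either $\mu_*=0$ and \eqref{scat} holds as $t\to+\infty$, or $\mu_*\ge\mu_{\RE^+}$.
\end{theorem}

Every value of $\mu_*$ in $(\mu_{\RE^+},\mu_\RE)$ is realized by a ground state, so the gap is optimal.

The proof of Theorem \ref{thm-gap} starts from the observation that, for symmetric solutions, the vertex contributes a nonnegative term to the virial identity. This yields a monotone quantity of the type used by Graf \cite{Graf} in linear scattering and by Nakanishi \cite{Nak} for the defocusing equation. A weighted Gagliardo--Nirenberg inequality with the sharp constant makes it effective in the focusing case. Its proof uses the mass as a variable, as in \cite{BL}. It follows that the solution is purely outgoing along a sequence of times. From such a time on, it stays close to a solution on the line, to which Dodson's theorem applies.

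At the mass $\mu_{\RE^+}$ it remains to exclude a solution that radiates no mass. We show that its energy would vanish, which is impossible on $\TT$. The main step is to prove that no energy escapes to infinite velocity. Here we use the splitting into incoming and outgoing waves, which goes back to Enss \cite{Enss} and was used to localize the kinetic energy in \cite{KLVZ}. The classification of \cite{D24} is not needed.

The last theorem complements these results by the blow-up part of the conjecture.

\begin{theorem}\label{thm-blowup}
There is an absolute constant $C_0$ with the following property. Let $\GG$ have finitely many edges, of lengths $\ell_e\in(0,\infty]$. If $\Psi_0\in H^1_{\rm C}(\GG)$ has mass $\mu$ and
\begin{equation}\label{neg}
E(\Psi_0)<-C_0\,\mu^3\sum_e\ell_e^{-2},
\end{equation}
then the solution of \eqref{nls} blows up in finite time in both time directions.
\end{theorem}

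For every $\mu>\mu_\RE$, condition \eqref{neg} holds on a nonempty open set of data of mass $\mu$: it suffices to concentrate inside an edge a smooth compactly supported function of negative energy. Constants on a circle of length $\ell$ have energy $-\mu^3\ell^{-2}$, so the order of the bound is optimal. The localized virial method behind Theorem \ref{thm-blowup} is due to Ogawa and Tsutsumi, who treated the line \cite{OT91} and a class of periodic data \cite{OT90}. For blow-up on star graphs, see \cite{BGG,GLR,GO}.

\begin{remark}
We do not decide whether a non-symmetric solution can decay to zero at a slow rate, and we do not prove that the trapped part in Theorem \ref{thm-gap} converges to a standing wave.
\end{remark}

The rest of the paper is arranged as follows. Section \ref{sec-red} reduces the problem to the half-line and proves the weighted inequalities. Section \ref{sec-vir} develops the virial method. Theorem \ref{thm-gap} is proved in Section \ref{sec-below}, the proof of Theorem \ref{thm-main} is completed in Section \ref{sec-at}, and Theorem \ref{thm-blowup} is proved in Section \ref{sec-blow}. Two linear estimates are deferred to Appendices \ref{app-smooth} and \ref{app-kernel}.

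\section{Reduction of the symmetric solutions to the half-line}\label{sec-red}

We first dispose of the non-symmetric solutions.

\begin{proof}[Proof of Theorem \ref{thm-main}{\rm (b)}]
Let $R$ be the reflection of the circle. Since $R\Psi$ is also a solution, $d(t):=\|\Psi(t)-R\Psi(t)\|^2_{L^2}$ satisfies $|d'|\le C\|\Psi\|^4_{L^\infty}d$. If $d(0)>0$ and $\|\Psi\|^4_{L^\infty}$ is integrable on $(0,\infty)$, then $d$ is bounded below. But $\Psi-R\Psi$ is supported on the circle, so $d\le8\pi\|\Psi\|^2_{L^\infty}$, which contradicts the integrability. If $R\Psi_0=-\Psi_0$, then $R\Psi=-\Psi$ by uniqueness, and all the mass remains on the circle.
\end{proof}

For a symmetric solution, we put $z=2|x|$ on the circle and $z=2\pi+x$ on the half-line, and write $u(t,z)=\Psi(t,x)$. This change of variables preserves all $L^q$ norms and turns \eqref{nls} into
\begin{equation}\label{red}
iu_t+(\kappa u_z)_z+F(u)=0,\quad z>0,\qquad u_z(t,0)=0,\qquad F(u):=3|u|^4u,
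\end{equation}
where $\kappa=4$ on $(0,2\pi)$ and $\kappa=1$ on $(2\pi,\infty)$. The vertex conditions say that $u$ and $\kappa u_z$ are continuous.

From now on, $\kappa$ is any nonincreasing function with finitely many values such that $\kappa>1$ on $(0,\ell)$ and $\kappa=1$ on $(\ell,\infty)$, for some $\ell>0$. Let $H=-\partial_z\kappa\partial_z$ be the self-adjoint operator with form domain $H^1(\RE^+)$. The local theory is the same as for \eqref{nls}, with conserved quantities
$$
M=\int_0^\infty|u|^2dz,\qquad E=\int_0^\infty(\kappa|u_z|^2-|u|^6)\,dz .
$$
We say that $u$ \emph{scatters} if $u\in L^6((0,\infty)\times\RE^+)$, and we set $\mu_*=\lim_{c\downarrow0}\limsup_{t\to\infty}\int_0^{ct}|u|^2dz$. In view of Lemma \ref{lem-scat} below and time reversal, Theorems \ref{thm-main}(a) and \ref{thm-gap} are contained in the following statement.

\begin{theorem}\label{thm-red}
Let $u$ be an $H^1$ solution of \eqref{red}.

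{\rm (i)} If $u$ is bounded in $H^1$ on $[0,\infty)$ and $M<\pi/2$, then $\limsup$ can be replaced by $\liminf$ in the definition of $\mu_*$. If moreover $\mu_*<\pi/4$, then $u$ scatters.

{\rm (ii)} If $M\le\pi/4$, then $u$ is global, bounded in $H^1$, and scatters.
\end{theorem}

\begin{remark}
The choice $\kappa=4k^2$ on $(0,2k\pi)$ gives the same conclusions for the fully symmetric solutions on a flower graph with $k$ equal loops and one half-line.
\end{remark}

The dispersive estimate
\begin{equation}\label{disp}
\|e^{-itH}f\|_{L^\infty}\le C|t|^{-1/2}\|f\|_{L^1}
\end{equation}
was proved by Banica \cite{Ban} for positive step coefficients on the line, and it applies to $H$ by even extension. For the tadpole graph, see also \cite{AAN}. It implies the usual homogeneous and inhomogeneous Strichartz estimates in $L^q_tL^r_z$, where $2/q+1/r=1/2$ and $2\le r\le\infty$. We also use the local smoothing bounds
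\begin{equation}\label{smooth}
\|\partial_ze^{-itH}f\|_{L^2(\RE\times(0,\ell))}\le C\|f\|_{H^1},\qquad
\|e^{it\partial_z^2}h\|_{L^2(\RE\times(0,\ell))}\le C\|h\|_{L^2},
\end{equation}
the second of which holds for \emph{odd} $h\in L^2(\RE)$. They are proved in Appendix \ref{app-smooth}.

\begin{lemma}\label{lem-scat}
Suppose that $\|u\|_{L^\infty(I;H^1)}+\|u\|_{L^6(I\times\RE^+)}\le\Lambda$ on an interval $I$. Then
$$
\|u\|_{L^4(I;L^\infty)}+\|u_z\|_{L^2(I\times(0,\ell))}\le C(\Lambda).
$$
If $I=[0,\infty)$, then $e^{itH}u(t)$ converges in $H^1$, $\|u(t)\|_{L^\infty}\to0$, and $\mu_*=0$.
\end{lemma}

\begin{proof}
Since $\|F(u)\|_{L^{6/5}}\le3\Lambda^5$, the Strichartz estimates bound $u$ in $L^4L^\infty$. Hence $F(u)$ is bounded in $L^1H^1$. Duhamel's formula and \eqref{smooth} give the bound on $u_z$. As $e^{itH}$ is uniformly bounded on $H^1$, Duhamel's formula also gives the convergence of $e^{itH}u(t)$. The last two assertions follow by approximating the limit with functions in $L^1\cap H^1$ and using \eqref{disp}.
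\end{proof}

For a real weight $\chi$, we define
$$
D_\chi f:=\chi f'+\tfrac12\chi'f,\qquad E_\chi(f):=\int\big(\kappa|D_\chi f|^2-\chi^2|f|^6\big)dz .
$$
The following inequalities localize the energy without any loss in the constant.

\begin{lemma}\label{lem-GN}
Let $-\infty<\alpha<\gamma\le\infty$, $f\in H^1(\alpha,\gamma)$, and $m=\int_\alpha^\gamma|f|^2$. Let $\chi$ be bounded and Lipschitz, with $\chi(\gamma)=0$ if $\gamma<\infty$. Then
\begin{align}
\int\chi^2|f|^6&\le\frac{4m^2}{\pi^2}\|D_\chi f\|_{L^2}^2&&\mbox{if }\chi(\alpha)=0,\label{GN1}\\
\frac94\int\chi^2|f|^6&\le\|D_\chi f\|_{L^2}^2+2\chi(\alpha)^2|f(\alpha)|^4&&\mbox{if }m\le\pi/4.\label{GN2}
\end{align}
\end{lemma}

\begin{proof}
Let $W(z)=\int_\alpha^z|f|^2$. Take $k>0$ and $\vartheta\in[0,\pi/2)$ with $km-\vartheta<\pi/2$, and put $\tau=\tan(kW-\vartheta)$ and $y=\chi|f|^2$. Then $y'=2|f|D_\chi|f|$ and $\tau'=k|f|^2(1+\tau^2)$. The cross term in the square below equals $\frac k4\tau(y^2)'$, and integrating it by parts gives
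\begin{equation}\label{square}
\int\Big(D_\chi|f|+\frac k2\chi|f|^3\tau\Big)^2=\int(D_\chi|f|)^2-\frac{k^2}4\int\chi^2|f|^6+\frac k4\,y(\alpha)^2\tan\vartheta .
\end{equation}
Moreover, $\big|D_\chi|f|\big|\le|D_\chi f|$ almost everywhere. If $\chi(\alpha)=0$, every $k<\pi/m$ is allowed, which yields \eqref{GN1}. The choice $k=3$, $\vartheta=\pi/3$ yields \eqref{GN2}.
\end{proof}

Because $\kappa>1$ near the origin, the energy remains coercive at the mass $\pi/4$.

\begin{lemma}\label{lem-coer}
In Lemma \ref{lem-GN}, let $\alpha=0$, $\gamma>\ell$, $m\le\pi/4$, and $\chi=1$ on $[0,\ell]$. Then $E_\chi(f)\ge0$ and
$$
\|D_\chi f\|^2_{L^2}\le C\big(E_\chi(f)^{2/5}+E_\chi(f)^2\big),
$$
where $C$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
For $\vartheta=0$ and $1\le k<2$, identity \eqref{square} gives
$$
\int\Big(\kappa|D_\chi f|^2-\frac{k^2}4\chi^2|f|^6\Big)\ge\int_0^\ell(\kappa-1)|f'|^2+\int_0^\ell\Big(|f|'+\frac k2|f|^3\tan kW\Big)^2 .
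$$
Using $\tan kW\ge W$ and letting $k\to2$, we find
$$
\int_0^\ell\big(|f'|^2+|f|^6W^2\big)\le CE_\chi(f).
$$
Either $|f(0)|\le2\sqrt\ell\,\|f'\|_{L^2(0,\ell)}$, or $|f|\ge|f(0)|/2$ on $(0,\ell)$. In the second case $W\ge z|f(0)|^2/4$ there, and so $|f(0)|^{10}\le CE_\chi(f)$. In both cases $|f(0)|^4\le C(E_\chi^{2/5}+E_\chi^2)$. Finally, \eqref{GN2} implies $E_\chi(f)\ge\frac59\|D_\chi f\|^2_{L^2}-|f(0)|^4$.
\end{proof}

With $\chi\equiv1$, Lemma \ref{lem-coer} shows that solutions with $M\le\pi/4$ are global and bounded in $H^1$, and that $E>0$ unless $u=0$.

\section{Virial methods for the symmetric solutions}\label{sec-vir}

In Sections \ref{sec-vir}--\ref{sec-at}, $u$ is a solution of \eqref{red} on $[0,\infty)$ that is bounded in $H^1$ and has $M<\pi/2$. Constants may depend on $u$. We write
$$
\rho=|u|^2,\qquad p=\IM(\bar uu_z),\qquad v=\frac z{2t},\qquad g=e^{-iz^2/4t}u,
$$
and we fix a smooth nondecreasing function $\zeta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

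For smooth $b(t,z)$, bounded together with its derivatives, we have
\begin{equation}\label{mass-law}
\frac d{dt}\int b\rho=\int b_t\rho+2\int\kappa b_zp .
\end{equation}
The choice $b=\zeta(2z/R-1)^2$ gives
\begin{equation}\label{speed}
\|u(t)\|_{L^2(z>R)}\le\|u(0)\|_{L^2(z>R/2)}+Ct/R .
\end{equation}
If $\psi$ is smooth on $[0,\infty)$ and $\psi''$ has bounded support, then
$$
N_\psi(t):=\int_0^\infty\Big[\psi'(v)\,p+\big(\psi(v)-v\psi'(v)\big)\rho\Big]dz
$$
is a bounded function of $t$.

\begin{lemma}\label{lem-mono}
Let $\chi\in C_c^\infty([0,\infty))$ be real, $\psi''=2\chi^2$, $\psi(0)=\psi'(0)=0$, and $\chi_t(z)=\chi(z/2t)$. Then, for $1\le t_1\le t_2$,
\begin{equation}\label{mono}
N_\psi(t_2)-N_\psi(t_1)\ge\int_{t_1}^{t_2}\Big(\frac2tE_{\chi_t}(g(t))-\frac C{t^2}\Big)dt .
\end{equation}
\end{lemma}

\begin{proof}
By continuous dependence in $H^1$, it suffices to perform the computation for strong solutions. Put $a=\psi'(v)$, so that $a\ge0$, $a(t,0)=0$, and $a_z=\chi_t^2/t$. We have
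$$
\frac d{dt}\int ap=\int a_tp+\IM\int\bar u_t\,(2au_z+a_zu).
$$
Substitute \eqref{red} and integrate by parts between the jumps $z_j$ of $\kappa$. Since $a$, $u$ and $\kappa u_z$ are continuous, the only boundary terms come from $-\int\kappa^{-1}a\,\partial_z|\kappa u_z|^2$. We obtain
\begin{align*}
\IM\int\bar u_t(2au_z+a_zu)={}&\int\Big[2a_z(\kappa|u_z|^2-|u|^6)+\frac12\kappa a_{zz}\rho_z\Big]\\
&+\sum_ja(z_j)\,|\kappa u_z|^2(z_j)\Big(\frac1{\kappa(z_j^+)}-\frac1{\kappa(z_j^-)}\Big).
\end{align*}
The sum is nonnegative because $\kappa$ is nonincreasing. The integral equals
$$
\frac2tE_{\chi_t}(u)-\frac1{2t}\int\kappa(\partial_z\chi_t)^2\rho=\frac2tE_{\chi_t}(u)+O(t^{-3}).
$$
Next, $a_t=-2\chi_t^2v/t$, and $b=\psi(v)-v\psi'(v)$ satisfies $b_t=2\chi_t^2v^2/t$ and $b_z=-\chi_t^2v/t$. By \eqref{mass-law},
$$
N_\psi'(t)\ge\frac2t\Big[E_{\chi_t}(u)+\int\chi_t^2\big(v^2\rho-(1+\kappa)vp\big)\Big]-Ct^{-3}.
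$$
On the other hand, $E_{\chi_t}(g)=E_{\chi_t}(u)+\int\kappa\chi_t^2(v^2\rho-2vp)$. This differs from the bracket by an integral over $(0,\ell)$, where $v=O(1/t)$. The difference is therefore $O(1/t)$, and \eqref{mono} follows.
\end{proof}

Whenever $E_{\chi_t}(g)\ge0$ for all large $t$, Lemma \ref{lem-mono} shows that
\begin{equation}\label{conv}
\lim_{t\to\infty}N_\psi(t)\ \mbox{ exists}\qquad\mbox{and}\qquad\int^\infty E_{\chi_t}(g(t))\,\frac{dt}t<\infty .
\end{equation}
This applies to every $\chi\in C_c^\infty((0,\infty))$, since \eqref{GN1} then gives
\begin{equation}\label{away}
E_{\chi_t}(g)\ge(1-4M^2/\pi^2)\,\|D_{\chi_t}g\|_{L^2}^2 .
\end{equation}

\begin{lemma}\label{lem-trap}
We have $\mu_*=\lim_{c\downarrow0}\liminf_{t\to\infty}\int_0^{ct}\rho\,dz$.
\end{lemma}

\begin{proof}
Let $h(v)=\zeta(2-2v/c)$. Choose $\chi_2\in C_c^\infty((0,\infty))$ with $2\chi_2^2>|h''|$ on the support of $h''$. Then $\chi_1=(\chi_2^2+h''/2)^{1/2}$ is smooth if $\chi_2\ge0$, and $h=1+\psi_1-\psi_2$ with $\psi_j''=2\chi_j^2$. Thus $N_h=M+N_{\psi_1}-N_{\psi_2}$ converges by \eqref{conv}. By \eqref{mass-law}, $N_h=\frac d{dt}\big(t\int h(v)\rho\big)$ for large $t$, so $\int h(v)\rho$ converges as well. It lies between $\int_0^{ct}\rho$ and $\int_0^{2ct}\rho$, which proves the claim.
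\end{proof}

The next lemma provides the times at which the solution is outgoing.

\begin{lemma}\label{lem-out}
Suppose that $\int_0^{2at}\rho\,dz\le\pi/4$ for some $a>0$ and all large $t$. Then there exist $T_n\to\infty$ such that
\begin{equation}\label{out}
\|g_z(T_n)\|_{L^2(0,2nT_n)}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi^0$ be supported in $[0,a]$ and equal to $1$ on $[0,a/2]$. Let $\chi^n\in C_c^\infty((0,\infty))$ be equal to $1$ on $[a/2,n]$. Lemma \ref{lem-coer} on $(0,2at)$ applies to $\chi^0_t$ for large $t$, and \eqref{away} applies to $\chi^n_t$. By \eqref{conv}, for each $n$ the sum $E_{\chi^0_t}(g)+E_{\chi^n_t}(g)$ of two nonnegative terms has lower limit zero as $t\to\infty$. By the same two inequalities, we can choose $T_n\ge n$ such that the norm in \eqref{out} is at most $1/n$.
\end{proof}

\section{Scattering for trapped mass below the half-soliton mass}\label{sec-below}

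This section proves Theorem \ref{thm-red}(i) by comparison with the equation on the line,
\begin{equation}\label{line}
iw_t+w_{zz}+F(w)=0,\qquad z\in\RE .
\end{equation}
We use two known results.
\begin{itemize}
\item[(D)] For every $m<\pi/2$, the solutions of \eqref{line} with $\|w\|^2_{L^2(\RE)}\le m$ are global and bounded in $L^6(\RE^2)$ by a constant depending only on $m$. This is the theorem of \cite{D15}; the uniformity follows from the main theorem of \cite{TVZ}.
\item[(S)] For every $A$ there is $\delta>0$ with the following property \cite[Lemma 3.1]{TVZ}. If $t_0\in I$, $\|\tilde w\|_{L^6(I\times\RE)}\le A$, and
$$
\|i\tilde w_t+\tilde w_{zz}+F(\tilde w)\|_{L^{6/5}(I\times\RE)}+\|\tilde w(t_0)-w_0\|_{L^2}\le\delta,
$$
then the solution with $w(t_0)=w_0$ exists on $I$ and $\|w-\tilde w\|_{L^6(I\times\RE)}\le1$.
\end{itemize}

The operator $J=z+2it\partial_z=2it\,e^{iz^2/4t}\partial_ze^{-iz^2/4t}$ commutes with $i\partial_t+\partial_z^2$ and satisfies $|JF(w)|\le15|w|^4|Jw|$. Suppose that $w(T)=e^{iz^2/4T}f$ with $f\in H^1(\RE)$ compactly supported, and that $\|f\|_{L^2}+\|w\|_{L^6([T,\infty)\times\RE)}\le A$. Then $w$ remains in $H^1$, and the Strichartz and Gronwall inequalities give, on $[T,\infty)$,
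\begin{equation}\label{Jbound}
\|w\|_{L^4L^\infty}\le C(A),\qquad\|Jw\|_{L^\infty L^2}+\|JF(w)\|_{L^1L^2}\le C(A)\,T\|f'\|_{L^2}.
\end{equation}

Assume now that $\mu_*<\pi/4$. There are $a>0$ and $m<\pi/4$ such that $\int_0^{2at}\rho\le m$ for large $t$. Take $T_n$ from Lemma \ref{lem-out}, define the even functions
$$
g_n(z)=\zeta\Big(2-\frac{|z|}{nT_n}\Big)\,g(T_n,|z|),
$$
and let $w_n$ be the solution of \eqref{line} with $w_n(T_n)=e^{iz^2/4T_n}g_n$. By \eqref{out} and \eqref{speed},
\begin{equation}\label{data}
\|g_n'\|_{L^2}\to0,\qquad\|u(T_n)-w_n(T_n)\|_{L^2(\RE^+)}\to0 .
\end{equation}
The mass of $w_n$ on the line may exceed $\pi/2$, so (D) does not apply to it directly.

\begin{lemma}\label{lem-line}
There is $\Lambda$ such that, for all large $n$, $w_n$ exists on $[T_n,\infty)$ and $\|w_n\|_{L^6([T_n,\infty)\times\RE)}\le\Lambda$.
\end{lemma}

\begin{proof}
Put $\delta_n=\|g_n'\|_{L^2}^{1/2}+T_n^{-1/4}$, so that $\delta_n\to0$. By the pigeonhole principle, there is $v_n\in(a/2,a)$ such that the mass of $g_n$ in $\{|z/2T_n-v_n|\le2\delta_n\}$ is $O(\delta_n)$. With $v=z/2T_n$, set
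$$
g_n^0=\zeta\Big(\frac{v_n-\delta_n-|v|}{\delta_n}\Big)g_n,\qquad g_n^\pm=\zeta\Big(\frac{\pm v-v_n-\delta_n}{\delta_n}\Big)g_n .
$$
Then $\|g_n-g_n^0-g_n^+-g_n^-\|_{L^2}\to0$ and $\|(g_n^j)'\|_{L^2}\le C\delta_n^2$ for $j\in\{0,+,-\}$. The mass of $g_n^0$ is at most $2m<\pi/2$, and that of $g_n^\pm$ is at most $M<\pi/2$. By (D), the solutions $w_n^j$ with $w_n^j(T_n)=e^{iz^2/4T_n}g_n^j$ are uniformly bounded in $L^6$. By \eqref{Jbound}, $\|Jw_n^j(t)\|_{L^2}\le CT_n\delta_n^2$.

For a smooth bounded function $h$ of $v=z/2t$ with bounded derivative, a solution of \eqref{line} satisfies
$$
\frac d{dt}\|hw\|^2_{L^2}=\frac2t\int hh'\,\IM\Big(\bar w\,\frac{Jw}{2it}\Big).
$$
Consider the disjoint regions $\Omega^0=\{|v|<v_n\}$ and $\Omega^\pm=\{\pm v>v_n\}$. Choose $h$ with $|h'|\le C/\delta_n$ such that $h=1$ outside $\Omega^j$ and $hw_n^j=0$ at $t=T_n$. Then
$$
\sup_{t\ge T_n}\|hw_n^j(t)\|_{L^2}\le\frac C{\delta_n}\int_{T_n}^\infty\frac{T_n\delta_n^2}{t^2}\,dt=C\delta_n .
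$$
Together with the $L^4L^\infty$ bound, this shows that $w_n^j\to0$ in $L^6$ outside $\Omega^j$. Hence $|w_n^j||w_n^k|^4\to0$ in $L^{6/5}$ for $j\ne k$. The lemma follows from (S) with $\tilde w=w_n^0+w_n^++w_n^-$.
\end{proof}

\begin{lemma}\label{lem-compare}
If $\mu_*<\pi/4$, then $u$ scatters.
\end{lemma}

\begin{proof}
We first show that $w_n$ is almost constant in $z$ on $(0,\ell)$. Since $w_n$ is even, $Jw_n$ and $JF(w_n)$ are odd. By Duhamel's formula, \eqref{smooth} and \eqref{Jbound},
$$
\|Jw_n\|_{L^2([T_n,\infty)\times(0,\ell))}\le CT_n\|g_n'\|_{L^2}.
$$
As $\partial_zw_n=(Jw_n-zw_n)/2it$, it follows that
\begin{equation}\label{flat}
\|\partial_zw_n\|_{L^2([T_n,\infty)\times(0,\ell))}\le C\big(\|g_n'\|_{L^2}+T_n^{-1/2}\big)\to0 .
\end{equation}

Suppose that $u$ does not scatter. Then there are intervals $I_n=[T_n,T_n']$ with $\|u\|_{L^6(I_n\times\RE^+)}=\Lambda+1$. Put $r_n=u-w_n$ on $\RE^+$. We have $\kappa u_z-\partial_zw_n=\kappa\partial_zr_n+(\kappa-1)\partial_zw_n$. The weak forms of \eqref{red} and \eqref{line} therefore give
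\begin{align*}
\frac d{dt}\|r_n\|_{L^2}^2&=2\IM\int_0^\ell(\kappa-1)\,\partial_zw_n\,\bar u_z-2\IM\int_0^\infty\big(F(u)-F(w_n)\big)\bar r_n\\
&\le C\|\partial_zw_n\|_{L^2(0,\ell)}\|u_z\|_{L^2(0,\ell)}+C\big(\|u\|_{L^\infty}^4+\|w_n\|_{L^\infty}^4\big)\|r_n\|^2_{L^2}.
\end{align*}
By Lemma \ref{lem-scat} and \eqref{flat}, the integral of the first term over $I_n$ tends to zero. Both $u$ and $w_n$ are uniformly bounded in $L^4(I_n;L^\infty)$. Gronwall's inequality and \eqref{data} yield $\|r_n\|_{L^\infty(I_n;L^2)}\to0$, and so
$$
\|r_n\|^6_{L^6(I_n\times\RE^+)}\le\|r_n\|^2_{L^\infty L^2}\|r_n\|^4_{L^4L^\infty}\to0 .
$$
This gives $\Lambda+1\le\Lambda$ in the limit, a contradiction.
\end{proof}

Lemmas \ref{lem-trap} and \ref{lem-compare} prove Theorem \ref{thm-red}(i), and with it Theorem \ref{thm-gap}.

\section{Scattering at the half-soliton mass}\label{sec-at}

The only case of Theorem \ref{thm-red}(ii) not yet covered is $\mu_*=M=\pi/4$. Such a solution radiates no mass. A priori, it could still send its energy to infinity on waves of vanishing mass and growing frequency. The following lemma excludes this.

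\begin{lemma}\label{lem-ext}
If $\|u(t)\|_{L^2(z>t)}\to0$ as $t\to\infty$, then $\|u_z(t)\|_{L^2(z>6t)}\to0$.
\end{lemma}

\begin{proof}
For $K\in[1,5]$ and $t\ge1$, let $P_+(t)$ be the Fourier multiplier on $\RE$ with symbol $\zeta\big(4t^{2/5}(2\xi-K)-1\big)$, and let $P_-(t)=1-P_+(t)$. By Mikhlin's theorem, these operators are uniformly bounded on $L^r(\RE)$ for each $1<r<\infty$. Write $X_t=(Kt+t^{3/5},\infty)$. Appendix \ref{app-kernel} shows that
\begin{equation}\label{kernel}
\|P_\pm(t)e^{i(t-s)\partial_z^2}f\|_{H^1(X_t)}\le C(t+|s-t|)^{-3}\|f\|_{L^2}
\end{equation}
whenever $s\ge0$, $\pm(s-t)\ge0$, and $f$ is supported in $z\le Ks+\frac14t^{3/5}$.

The function $U=\zeta(z-\ell-1)u$ satisfies $iU_t+U_{zz}+G=0$ on $\RE$. Here $G$ is bounded in $L^2$, and $U=u$, $G=F(u)$ for $z\ge\ell+2$. Let $T_0\le T\le t\le T'$ with $T_0$ large. We express $P_-(t)U(t)$ by Duhamel's formula from the time $T$, and $P_+(t)U(t)$ by Duhamel's formula from the time $T'$. In the data and in the source we insert $1=\theta_s+(1-\theta_s)$, where $\theta_s(z)=\zeta(z-Ks)$. The terms containing $1-\theta_s$ are controlled by \eqref{kernel}. Thus, on $X_t$,
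\begin{equation}\label{rep}
u(t)=P_-(t)w_T(t)+P_+(t)w_{T'}(t)+r(t),\qquad\|r(t)\|_{H^1(X_t)}\le Ct^{-2},
\end{equation}
where
$$
w_\tau(t)=e^{i(t-\tau)\partial_z^2}\theta_\tau u(\tau)+i\int_\tau^te^{i(t-s)\partial_z^2}\theta_sF(u(s))\,ds .
$$
All constants are uniform in $K$, $T$ and $T'$.

\emph{Step 1: $u\in L^6(\{z>4t\})$.} Let $A$ and $B$ be the $L^6$ norms of $u$ over the parts of $\{z>Kt\}$ and of the layer $\{Kt<z\le Kt+t^{3/5}\}$, respectively, where $T\le t\le T'$. By \eqref{rep} and the Strichartz estimates on the line,
$$
A\le B+C_1A^5+\varepsilon(T_0),
$$
where $C_1$ is absolute and $\varepsilon(T_0)\to0$ as $T_0\to\infty$ by the hypothesis. Fix $\eta>0$ with $C_1(3\eta)^4<1/3$, and then $T_0$ with $\varepsilon(T_0)\le\eta$. By continuity in $T'$, the bound $B\le\eta$ implies $A\le3\eta$. Splitting $[T_0,T]$ into intervals on which $B\le\eta$, we obtain
$$
S_K(T):=\int_{T_0}^T\!\int_{Kt}^\infty|u|^6\,dz\,dt\le C+C\int_{T_0}^T\!\int_{Kt}^{Kt+t^{3/5}}|u|^6\,dz\,dt .
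$$
Now average over $K\in[k,k+1]$ for $k=1,2,3$. A point $(t,z)$ belongs to the layer for a set of $K$ of measure at most $t^{-2/5}$. Since $S_K$ decreases in $K$,
$$
S_{k+1}(T)\le C+C\int_{T_0}^Tt^{-2/5}\,dS_k(t).
$$
The $H^1$ bound gives $S_1(T)\le CT$. Hence, successively, $S_2(T)\le CT^{3/5}$, $S_3(T)\le CT^{1/5}$, and $S_4(T)\le C$.

\emph{Step 2: a bound on the source.} Use \eqref{rep} with $K=4$, $T=T_0$ and the admissible pair $(16/3,8)$, and let $T'\to\infty$. By Step 1, $\|u(t)\|_{L^8(z>5t)}$ belongs to $L^{16/3}(T_0,\infty)$. From now on let $K=5$. H\"older's inequality gives
$$
\|\theta_sF(u(s))\|_{W^{1,1}}\le C\|u(s)\|^4_{L^8(z>5s)}\|u(s)\|_{H^1}.
$$
Therefore $\sigma(T):=\|\theta_sF(u)\|_{L^{4/3}([T,\infty);W^{1,1})}\to0$ as $T\to\infty$.

\emph{Step 3: the energy.} By the Strichartz estimates, the integrals in $w_T(t)$ and $w_{T'}(t)$ have $H^1$ norms at most $C\sigma(T)$. As $T'\to\infty$, the linear part of $w_{T'}(t)$ tends to zero in $L^2$ by the hypothesis. Lower semicontinuity of the $H^1$ norm then gives
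$$
\|u(t)\|_{H^1(X_t)}\le\|P_-(t)e^{i(t-T)\partial_z^2}\theta_Tu(T)\|_{H^1(X_t)}+C\sigma(T)+Ct^{-2}.
$$
For fixed $T$, the first term tends to zero as $t\to\infty$. Indeed, \eqref{kernel} shows this when $\theta_Tu(T)$ is replaced by a compactly supported function, and such functions are dense in $H^1$. We conclude by letting $t\to\infty$ and then $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-red}{\rm (ii)}]
The solution is global and bounded in $H^1$ by Lemma \ref{lem-coer}. If $\mu_*<\pi/4$, it scatters by part (i). Otherwise $\mu_*=M=\pi/4$, and Lemma \ref{lem-trap} shows that $\|u(t)\|_{L^2(z>ct)}\to0$ for every $c>0$. In particular, $\|vu(t)\|_{L^2(0,6t)}\to0$.

The hypothesis of Lemma \ref{lem-out} holds because $M=\pi/4$. Since $|u_z|\le|g_z|+v|u|$, we obtain $\|u_z(T_n)\|_{L^2(0,6T_n)}\to0$. Together with Lemma \ref{lem-ext}, this gives $\|u_z(T_n)\|_{L^2}\to0$. Conservation of energy now implies $E\le0$, whereas $E>0$ by Lemma \ref{lem-coer}. Hence this case does not occur.
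\end{proof}

The proof of Theorem \ref{thm-main} is now complete.

\section{Blow-up of solutions with large negative energy}\label{sec-blow}

This section proves Theorem \ref{thm-blowup}. A virial weight on a bounded edge cannot be quadratic everywhere. We therefore choose, at each time, the position of its defect so that little mass lies there. In this section $\rho=|\Psi|^2$.

On each edge, $\|f\|_{L^\infty}^2\le\mu/\ell_e+2\sqrt\mu\,\|f'\|_{L^2}$, and so $\|f\|_{L^6}^6\le2\mu^3\ell_e^{-2}+8\mu^2\|f'\|^2_{L^2}$. If $\mu\le1/4$ and $C_0\ge2$, condition \eqref{neg} is thus never satisfied. We assume $\mu>1/4$.

Cut the half-lines into segments of a large length $L_\infty$, and regard each bounded edge as one segment. Fix an even $\chi_0\in C_c^\infty((-1,1))$ with $\int\chi_0^2=1$. On a segment $I=[0,L]$, put $\delta=L/(256\mu)<L/64$. For $y\in[L/8,3L/8]$, define
$$
\chi_y(x)=\sqrt{\frac L\delta}\,\Big[\chi_0\Big(\frac{x-y}\delta\Big)+\chi_0\Big(\frac{x-L+y}\delta\Big)\Big],
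$$
and let $\phi_y$ solve $\phi_y''=2-\chi_y^2$ with $\phi_y(0)=\phi_y'(0)=0$. The function $\chi_y^2$ is symmetric about $L/2$ and has integral $2L$. Hence $\phi_y=x^2$ near $0$ and $\phi_y=(L-x)^2$ near $L$. Direct differentiation gives
\begin{equation}\label{phi}
|\phi_y|\le CL^2,\qquad0\le\partial_y\phi_y\le L,\qquad\partial_y^2\phi_y=-\chi_y^2 .
\end{equation}
Let $\mu_I$ be the mass in $I$ at time $t$, and set
$$
\Gamma_I(t,y)=\int_I\phi_y\rho\,dx+8\mu(y-L/4)^2 .
$$

\begin{lemma}\label{lem-min}
Every minimizer $y$ of $\Gamma_I(t,\cdot)$ satisfies $|y-L/4|\le L\mu_I/(16\mu)$, and the mass in $Y=\{|x-y|\le\delta\}\cup\{|x-L+y|\le\delta\}$ is at most $1/2$.
\end{lemma}

\begin{proof}
The first claim follows from the bound on $\partial_y\phi_y$ in \eqref{phi}. It shows that $y\pm h$ are admissible for $h=4\delta$. By minimality and \eqref{phi},
\begin{align*}
0&\le\Gamma_I(t,y+h)+\Gamma_I(t,y-h)-2\Gamma_I(t,y)\\
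&=16\mu h^2-\int_I\rho(x)\int_{-h}^h(h-|s|)\,\chi_{y+s}^2(x)\,ds\,dx .
\end{align*}
For $x\in Y$, the inner integral is at least $L(h-2\delta)=2L\delta$. Hence $\int_Y\rho\le128\mu\delta/L=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-blowup}]
Define $V(t)=\sum_I\min_y\Gamma_I(t,y)$. By \eqref{phi} and Lemma \ref{lem-min}, the sum converges. Moreover, $V$ is bounded below and $|V(t)-V(s)|\le C\|\rho(t)-\rho(s)\|_{L^1}$.

Fix $t_0$ and choose minimizers $y_I$ at time $t_0$. Let $\phi$ and $\chi$ be the functions on $\GG$ that equal $\phi_{y_I}$ and $\chi_{y_I}$ on each $I$. Then $\Gamma(t)=\sum_I\Gamma_I(t,y_I)$ satisfies $\Gamma\ge V$ and $\Gamma(t_0)=V(t_0)$.

At every vertex, $\phi=\phi'=0$ and $\phi''=2$ on all incident edges. The only vertex term in the virial identity is therefore a multiple of the sum of the outgoing derivatives of $\rho$, which vanishes by the Neumann--Kirchhoff conditions. For strong solutions, and by density for $H^1$ solutions, $\Gamma$ is of class $C^2$ and
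\begin{align*}
\Gamma''&=4\int\phi''\big(|\Psi_x|^2-|\Psi|^6\big)+\int\phi'''\rho_x\\
&=8E(\Psi_0)-4\int\big(|D_\chi\Psi|^2-\chi^2|\Psi|^6\big)+\int(\chi')^2\rho .
\end{align*}
At $t=t_0$, the middle integral is nonnegative by Lemma \ref{lem-min} and \eqref{GN1}, applied to each bump of $\chi$. On a segment of length $L$ we have $(\chi')^2\le C_2\mu^3L^{-2}$ with an absolute constant $C_2$, and the support of $\chi$ carries mass at most $\min(1/2,\mu_I)$. Consequently,
$$
\Gamma''(t_0)\le8E(\Psi_0)+C_2\mu^3\Big(\sum_e\ell_e^{-2}+\mu L_\infty^{-2}\Big)=:-c .
$$
Take $C_0=\max(2,C_2/8)$. Under \eqref{neg}, $c>0$ if $L_\infty$ is large.

It follows that $V+ct^2/4$ is concave. Otherwise, after subtraction of an affine function, it would have an interior local minimum at some $t_0$. The same would hold for $\Gamma+ct^2/4$, which contradicts $\Gamma''(t_0)\le-c$. Since $V$ is bounded below, the interval of existence is bounded on both sides.
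\end{proof}

\appendix

\section{Proof of the local smoothing bounds (\ref{smooth})}\label{app-smooth}

For $k>0$, let $e(z,k)$ be a real solution of $-(\kappa e')'=k^2e$ with $e'(0)=0$, normalized to have amplitude one for $z>\ell$. By the Weyl--Titchmarsh expansion, $\tilde f(k)=\sqrt{2/\pi}\int_0^\infty f(z)e(z,k)\,dz$ defines a unitary map of $L^2(\RE^+)$ that transforms $H$ into multiplication by $k^2$. For the tadpole graph, these are the Jost functions of \cite[Appendix A]{NP} up to normalization.

The quantity $\kappa^{-1}(\kappa e')^2+k^2e^2$ is constant between the jumps of $\kappa$, does not decrease across them, and equals $k^2$ for $z>\ell$. Thus $|e'|\le k$. Plancherel's theorem in $t$ gives, for almost every $z$,
$$
\int_\RE|\partial_ze^{-itH}f(z)|^2dt=2\int_0^\infty|e'(z,k)|^2|\tilde f(k)|^2\frac{dk}k\le2\|f\|_{L^2}\|H^{1/2}f\|_{L^2}.
$$
Similarly, if $h$ is odd and $\tilde h$ is its sine transform, then for $z>0$,
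$$
\int_\RE|e^{it\partial_z^2}h(z)|^2dt=2\int_0^\infty\sin^2(kz)\,|\tilde h(k)|^2\frac{dk}k\le2z\|h\|^2_{L^2(\RE^+)}.
$$
Integration over $z\in(0,\ell)$ yields \eqref{smooth}.

\section{Proof of the kernel estimate (\ref{kernel})}\label{app-kernel}

Let $m_\pm$ be the symbol of $P_\pm(t)$. The operator in \eqref{kernel} has the kernel
$$
\frac1{2\pi}\int e^{i\Phi(\xi)}m_\pm(\xi)\,d\xi,\qquad\Phi(\xi)=(z-z')\xi-(t-s)\xi^2 .
$$
Put
$$
y=(z-Kt)-(z'-Ks),\qquad\eta=2\xi-K,\qquad\omega=t^{-2/5}+|\eta| .
$$
Then $\Phi'=y+(s-t)\eta$, and $y\ge\frac34t^{3/5}$ in the region under consideration.

For the sign $+$, we have $s\ge t$ and $\eta\ge\frac14t^{-2/5}$ on the support of $m_+$. For the sign $-$, we have $0\le t-s\le t$ and $\eta\le\frac12t^{-2/5}$ on the support of $m_-$, so that $(s-t)\eta\ge-\frac12t^{3/5}$ and $|s-t|t^{-2/5}\le t^{3/5}$. In both cases,
$$
\Phi'\ge c\,(y+|s-t|\omega),\qquad|\Phi''|\le C\Phi'/\omega,\qquad|\partial_\xi^jm_\pm|\le C_j\omega^{-j}.
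$$
Each integration by parts therefore gains a factor $(\omega\Phi')^{-1}$. Let $d=y+|s-t|t^{-2/5}$. For $N\ge3$, the kernel and its $z$-derivative are bounded by
$$
C_Nd^{-N}\int(1+|\eta|)\,\omega^{-N}d\eta\le C_N(t^{-2/5}d)^{-N}\le C_Nd^{-N/3},
$$
where we used $d\ge\frac34t^{3/5}$. Finally, $d\ge y$ and $d\ge\frac34(t+|s-t|)^{3/5}$. For large $N$, the Hilbert--Schmidt norms of both kernels are thus at most $C(t+|s-t|)^{-3}$, which proves \eqref{kernel}.

\end{document}
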